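# A short proof of the stability theorem for storage processes with general release rates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brešar, Mijatović and Sandrić gave upper and lower bounds on the stationary tail and on the total variation convergence rate of a storage process. Their proof invokes three general theories of Markov processes. We give a short, self-contained proof from a balance identity, a one-jump minorization, one supermartingale and a renewal inequality. The irreducibility, aperiodicity and petite-set hypotheses are not needed. Three assertions of the original theorem are false as printed. We give counterexamples to these and prove the corrected theorem in full.

## 1. The theorem

### Setting

Let $A$ be a driftless subordinator with Lévy measure $\nu$, and write $\bar\nu(u)=\nu((u,\infty))$. The storage process started at $x\ge0$ solves
$$X_t^x=x+A_t-\int_0^t r(X_s^x)\,ds,$$
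where $r(0)=0$ and $r>0$ on $(0,\infty)$. As in [BMS], we assume one of the following.

* **(L)** $r$ is locally Lipschitz on $[0,\infty)$, and $\nu\neq0$.
* **(F)** $\nu$ is finite, $r$ is left-continuous with positive right limits on $(0,\infty)$, and $\int_0^1 dv/r(v)<\infty$.

In [BMS], the condition $\nu\ne0$ in (L) is implied by irreducibility.

In both cases $1/r$ is locally bounded on $(0,\infty)$, and each input path determines a unique nonnegative solution. This follows from Picard iteration in (L) and from integration between jumps in (F). We drive all the $X^x$ by the same input. The difference of two solutions is continuous and stays zero once it vanishes, so
$$x\le y\quad\Longrightarrow\quad X^x_t\le X^y_t\ \text{ for all }t. \tag{1}$$
Let $P_t^x$ be the law of $X_t^x$, and let $\|\mu\|=\sup_G|\mu(G)|$ over Borel sets $G$.

Let $\varphi:[1,\infty)\to(0,\infty)$ be nondecreasing, differentiable and concave. Put $\Phi(u)=\int_1^u ds/\varphi(s)$ and
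$$H=\Phi^{-1},\qquad R=\varphi\circ H=H',\qquad g(u)=1+\int_1^{u\vee1}\frac{dv}{r(v)},$$
$$V=H\circ g,\qquad f=\varphi\circ V=R\circ g .$$
Since $(\log R)'=\varphi'\circ H$, the function $R$ is nondecreasing and log-concave on $[0,\infty)$. For Borel $k\ge0$ define
$$Kk(y)=\int_y^\infty \frac{k(u)}{r(u)}\,\bar\nu(u-y)\,du,\qquad\text{and set}\qquad \theta=\limsup_{y\to\infty}\frac{Kf(y)}{f(y)} .$$
The drift hypothesis of [BMS] is exactly $\theta<1$.

**Theorem.** *Assume (L) or (F).*

**(i)** *If $\theta<1$, there is a unique invariant probability measure $\pi$. It satisfies $\int f\,d\pi<\infty$, and hence $f(u)\bar\pi(u)\to0$. For some $\delta>0$,*
$$R(\delta t)\,\|P_t^x-\pi\|\longrightarrow0\qquad\text{for every }x\ge0. \tag{2}$$
*If $\varphi'(u)\to0$, every $\delta\in(0,1-\theta)$ works. If $R(2t)=O(R(t))$, then $\delta=1$ works.*

*In the remaining parts, $\pi$ is any invariant probability measure.*

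**(ii)** *If $r(u)/u$ is nonincreasing, then for some $c>0$,*
$$\bar\pi(u)\ge\frac{c}{r(u)}\int_u^{2u}\bar\nu(v)\,dv,\qquad u\ge1 .$$

**(iii)** *If $\bar\nu>0$, $\bar\nu(u)=O(\bar\nu(2u))$ and $r(u)=O(u\log u)$ as $u\to\infty$, then for some $c>0$,*
$$\bar\pi(u)\ge c\,\bar\nu(u)/\log(2u),\qquad u\ge1 .$$

**(iv)** *Suppose $\bar\pi\ge L$ on $[1,\infty)$. Let $h\ge0$ be positive and increasing on $[1,\infty)$, with $\mathbb E h(X^x_t)\le h(x)+Ct$. If $u\ge1$ solves $h(u)L(u)=2(h(x)+Ct)$, then*
$$\|P^x_t-\pi\|\ge L(u)/2 .$$

### Relation to the printed statement

The main theorem of [BMS], Theorem 2.2, cannot be proved verbatim. It needs the following three corrections, each justified by a counterexample in Section 5.

1. **The rate.** It asserts (2) with $\delta=1$ for every $\varphi$. We obtain this for $\varphi(u)=u^\alpha$, $0\le\alpha<1$, and whenever $R(2t)=O(R(t))$. In general it is false, and the threshold $1-\theta$ cannot be increased. The proof in [BMS] drops a constant factor from the drift inequality. In the geometric case, the theorem it cites gives only an unspecified exponent.

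2. **The upper tail bound.** It asserts that $(R(u)\vee f(u))\bar\pi(u)$ is bounded. The term $R(u)$ must be removed.

3. **The lower tail bound in (ii).** It asserts $\bar\pi(u)\ge c_\epsilon u^{1-\epsilon}\bar\nu(u)/r(u)$ for every $\epsilon>0$, assuming $\bar\nu(u+v)\ge c\,\bar\nu(u)\bar\nu(v)$. For each $\epsilon<1$ this is false. For $\epsilon\ge1$ it follows from (ii), because $\int_u^{2u}\bar\nu\ge\bar\nu(u+1)$. Part (ii) also gives it for every $\epsilon>0$ when $\bar\nu(u)=u^{-\alpha+o(1)}$, which is where [BMS] applies it. The result cited there, [BM, Theorem 2.1], yields $\bar\nu(Cu)$ with $C>2$ in place of $\bar\nu(u)$, and (ii) implies that bound too.

The rest is proved as printed or in stronger form. The hypotheses of part (iii) in [BMS] imply ours, since submultiplicativity of $1/\bar\nu(e^u)$ gives $\bar\nu(u)=O(\bar\nu(2u))$. Our conclusion improves their factor $u^{-\epsilon}$ to $1/\log(2u)$. Part (iv) contains both of their total variation lower bounds: in their notation, $u=h^{-1}\circ F^{-1}(2(h(x)+Ct))$.

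### Earlier proofs and what is new

The only earlier proof I know of is that of [BMS]. It uses Douc–Fort–Guillin [DFG] for subgeometric rates, Down–Meyn–Tweedie [DMT] for geometric rates, and the excursion estimates of Brešar–Mijatović [BM] for lower bounds. All three rest on the theory of Harris recurrence.

Simpler proofs of general upper bounds are due to Hairer [H] and Cañizo–Mischler [CM]. For monotone processes there are the coupling results of [LMT], [RT] and, in discrete time, [DMS]. Using these here would still require a fixed-time minorization, and would leave the lower bounds on $\bar\pi$ unproved.

Our proof uses none of these theorems. Its tools are the chain rule for paths of finite variation, the compensation formula, and the strong Markov property of $A$. The simplifications are these.

* Both tail bounds follow by inserting a test function in one balance identity. No excursion estimates are needed.
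* The minorization holds for every nonzero $\nu$, and needs only the intermediate value theorem and a Lipschitz estimate. This removes the structural hypotheses of [BMS], and the extra assumptions of their Proposition 2.4.
* One scalar renewal inequality gives existence, uniqueness, and both geometric and subgeometric rates.

Several ingredients are borrowed, and all are proved below. The balance identity is classical [HR, BRT]. The time-dependent Lyapunov function is that of [DFG, H]. Coupling through the higher path is from [LMT], and ordering the residual laws is from [RT, DMS]. Varying a jump time to obtain smoothing appears in [NS, K]. The tail comparison in (iv) is from [H, BM].

## 2. The tail bounds

If $U$ is nondecreasing and absolutely continuous, the jumps of $U(X)$ are compensated, at state $y$, at rate
$$\int\big(U(y+v)-U(y)\big)\,\nu(dv)=\int_y^\infty U'(u)\,\bar\nu(u-y)\,du. \tag{3}$$

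**Lemma 1.** *Let $\pi$ be an invariant probability measure. Then*
$$r(u)\,\pi(du)=\Big(\int_{[0,u)}\bar\nu(u-y)\,\pi(dy)\Big)du\qquad\text{on }(0,\infty). \tag{4}$$
*Consequently:*

*(a) $I(u):=\int_u^\infty \bar\nu(v)\,dv/r(v)$ is finite for $u>0$, and $\bar\pi(u)\ge I(u)/(1+I(u))$.*

*(b) If $F$ is positive and nondecreasing on $[a,\infty)$, and $KF\le qF$ there for some $q<1$, then $\int_{(a,\infty)}F\,d\pi\le qF(a)/(1-q)$.*

*Proof.* Let $U'\ge0$ be continuous with compact support in $(0,\infty)$. The chain rule gives
$$U(X_1)+\int_0^1(rU')(X_s)\,ds=U(X_0)+\sum_{0<s\le1}\big(U(X_s)-U(X_{s-})\big).$$
Take expectations with $X_0\sim\pi$. The bounded terms $U(X_1)$ and $U(X_0)$ cancel. By (3), what remains is (4) integrated against $U'$. This proves (4), and therefore
$$\int k\,d\pi=\int Kk\,d\pi\qquad\text{for Borel }k\ge0\text{ with }k(0)=0. \tag{5}$$

(a) Take $k=\mathbf 1_{(u,\infty)}$. Since $\bar\nu$ is nonincreasing, $Kk\ge I(u)$ on $[0,u]$. Thus $\bar\pi(u)\ge(1-\bar\pi(u))I(u)$. In particular $I(u)$ is finite for large $u$, and hence for all $u>0$.

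(b) Take $k=(F\wedge n)\mathbf 1_{(a,\infty)}$. For $u\ge y>a$ we have $k(u)/k(y)\le F(u)/F(y)$, so $Kk(y)\le qk(y)$. For $y\le a$ we have $Kk(y)\le KF(a)\le qF(a)$. By (5),
$$\int k\,d\pi\le q\int k\,d\pi+qF(a).$$
Rearrange and let $n\to\infty$. ∎

**Proof of (ii) and (iii).** By Lemma 1(a), $\bar\pi(u)\ge I(u)/(1+I(1))$ for $u\ge1$. Keep only the part of $I(u)$ over $v\in[u,2u]$.

In (ii), $r(v)\le2r(u)$ on this interval, which gives the claim.

In (iii), for large $u$ we have $r(v)\le Cu\log(2u)$ and $\bar\nu(v)\ge c\,\bar\nu(u)$ on this interval. This gives the claim for large $u$. Since $\bar\pi$ is positive and nonincreasing, decreasing the constant extends it to all $u\ge1$. ∎

**Proof of (iv).** By Markov's inequality,
$$\|P^x_t-\pi\|\ge\bar\pi(u)-\mathbb P(X^x_t>u)\ge L(u)-\frac{h(x)+Ct}{h(u)}=\frac{L(u)}2. \qquad ∎$$

## 3. Minorization from one jump

**Lemma 2.** *There is a probability measure $\mu$ with the following property. For every $a>0$ and every sufficiently large $T$, there is $\eta\in(0,1)$ such that*
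$$P_T^x\ge\eta\mu\qquad\text{for all }x\le a.$$

In particular, the process is always irreducible and aperiodic, and compact sets are petite.

*Proof.* In case (F), take $\mu=\delta_0$ and $T\ge\int_0^a dv/r(v)$. With positive probability there is no jump in $[0,T]$, and then $X_T^x=0$ for all $x\le a$.

In case (L), choose $z>0$ with $\nu([3z,4z])>0$. Put $b=a+5z$ and take $T>b/\min_{[z,b]}r$. Let $B$ be $A$ with its jumps of size in $[3z,4z]$ removed. Let $\mathcal E$ be the event that $B_T\le z$ and exactly one jump was removed from $[0,T]$.

Then $\mathbb P(\mathcal E)>0$. Indeed, the jumps below a small enough cutoff have total mean less than $z$ on $[0,T]$. Independently of these, with positive probability $B$ has no larger jump in $[0,T]$ and exactly one jump is removed.

Fix $x\le a$. Condition on $\mathcal E$, on $B$, and on the size $j$ of the removed jump. The time $s$ of that jump is then uniform on $[0,T]$. We have $X_T^x=\psi(s)$, where $\psi(s)$ is the content at time $T$ under the input $B_t+j\mathbf 1_{\{t\ge s\}}$. All these paths stay in $[0,b]$. The function $\psi$ has three properties.

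* $\psi(T)\ge j\ge 3z$.
* $\psi(0)\le2z$. The path must visit $[0,z]$, since otherwise it would release more than $b$. After that visit it gains at most $B_T\le z$.
* $\psi$ is $\Lambda$-Lipschitz, where $\Lambda=4z\Gamma e^{\Gamma T}$ and $\Gamma$ is a Lipschitz constant of $r$ on $[0,b]$.

To check the third, let $\Delta$ be the difference of the paths with jump times $s<s'$. Then
$$|\Delta_t|\le4z\,\mathbf 1_{[s,s')}(t)+\Gamma\int_0^t|\Delta_v|\,dv .$$
Integrating in $t$ and applying Gronwall's inequality gives $\int_0^T|\Delta_v|\,dv\le4z(s'-s)e^{\Gamma T}$. The display at $t=T$ then gives $|\Delta_T|\le\Lambda(s'-s)$.

By the intermediate value theorem, the range of $\psi$ contains $[2z,3z]$. A $\Lambda$-Lipschitz map increases Lebesgue measure by a factor of at most $\Lambda$. Hence $|\psi^{-1}(G)|\ge|G|/\Lambda$ for Borel $G\subset[2z,3z]$, and
$$P_T^x(G)\ge\mathbb P(\mathcal E)\,\frac{|G|}{\Lambda T}.$$
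Take $\mu$ uniform on $[2z,3z]$. ∎

## 4. Proof of (i)

Fix any $\rho\in(0,1-\theta)$. Choose $a>1$ such that
$$Kf\le(1-\rho)f\quad\text{on }[a,\infty), \tag{6}$$
and let $\tau_x=\inf\{t\ge0:X^x_t\le a\}$. For a random starting point $Y$, the time $\tau_Y$ is computed with an input independent of $Y$.

**Lemma 3.** *For all $x,t\ge0$,*
$$\mathbb E\tau_x\le \frac{V(x)}{\rho\,\varphi(1)},\qquad \mathbb E R(\rho\tau_x)\le f(x),\qquad \mathbb EV(X^x_t)<\infty .$$

*Proof.* Let $W(t,y)=H(g(y)+\rho t)$. Above level $1$, the process $g(X)$ decreases at unit speed apart from its upward jumps. By (3), the drift of $W(t,X_t)$ at a state $y\ge a$ is therefore
$$-(1-\rho)R(g(y)+\rho t)+\int_y^\infty R(g(u)+\rho t)\,\frac{\bar\nu(u-y)}{r(u)}\,du .$$
Log-concavity of $R$ gives
$$\frac{R(g(u)+\rho t)}{R(g(y)+\rho t)}\le\frac{f(u)}{f(y)}\qquad(u\ge y),$$
so the drift is nonpositive by (6). Thus $W(t\wedge\tau_x,X^x_{t\wedge\tau_x})$ is a positive local supermartingale, and its mean is at most $V(x)$.

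Letting $t\to\infty$ gives $\mathbb EH(\rho\tau_x)\le V(x)$. The first bound follows from $H(t)\ge\varphi(1)t$. The second follows from Jensen's inequality for $\varphi$.

The third bound is trivial if $g$ is bounded. Otherwise choose $y\ge x$ with $g(y)>g(a)+t$. Then $\tau_y>t$, and (1) gives $\mathbb EV(X^x_t)\le\mathbb EW(t,X_t^y)\le V(y)$. ∎

### Step 1: a renewal inequality

Put $D(t)=\sup_{x,y\le a}\|P_t^x-P_t^y\|$ for $t\ge0$, and $D(t)=1$ for $t<0$. This function is nonincreasing. If $x,y\le z$, then by (1) both $X^x$ and $X^y$ lie in $[0,a]$ at time $\tau_z$. The strong Markov property gives
$$\|P^x_t-P^y_t\|\le\mathbb E D(t-\tau_z)\qquad(x,y\le z). \tag{7}$$

By Lemma 2, we can write $P_T^x=\eta\mu+(1-\eta)Q_x$ for $x\le a$, with $Q_x$ a probability measure. Subtracting the same measure $\eta\mu$ preserves the order of tails, so $Q_x$ is stochastically smaller than $Q_a$. Using quantile functions, choose $Z_x\sim Q_x$ with $Z_x\le Z_a=:Z$. For $t\ge T$ and $x,y\le a$, (7) gives
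$$\|P^x_t-P^y_t\|=(1-\eta)\,\big\|\mathbb E\big[P^{Z_x}_{t-T}-P^{Z_y}_{t-T}\big]\big\|\le(1-\eta)\,\mathbb ED(t-T-\tau_Z).$$
Put $\xi=T+\tau_Z$. Then, for every real $t$,
$$D(t)\le\eta\,\mathbf 1_{\{t<T\}}+(1-\eta)\,\mathbb ED(t-\xi),$$
since for $t<T$ the right side equals $1$.

Iterating, and using $D\le1$, we get $D(t)\le\mathbb P(S>t)$, where
$$S=T+\xi_1+\dots+\xi_N,\qquad \mathbb P(N=n)=\eta(1-\eta)^n\quad(n\ge0),$$
and the $\xi_i$ are independent copies of $\xi$, independent of $N$. Taking $S$ independent of everything else, (7) becomes
$$\|P^x_t-P^y_t\|\le\mathbb P(\tau_{x\vee y}+S>t)\qquad(x,y\ge0). \tag{8}$$

We have $\mathbb EV(Z)\le\mathbb EV(X^a_T)/(1-\eta)<\infty$, and so $\mathbb Ef(Z)<\infty$ by Jensen's inequality. Lemma 3 now gives
$$\mathbb ES<\infty,\qquad \mathbb ER(\rho\tau_Z)<\infty. \tag{9}$$

### Step 2: the invariant measure

Fix $s>0$ and let $Y_s\sim P^0_s$. Integrating (8) gives
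$$\|P^0_n-P^0_{n+s}\|\le\mathbb P(\tau_{Y_s}+S>n).$$
The right side is summable over integers $n$, by Lemma 3 and (9). Taking $s=1$ shows that $P_n^0$ converges in total variation to a probability measure $\pi$. Taking arbitrary $s$ shows that $\pi$ is invariant.

For any invariant probability measure $\pi$ and $Y\sim\pi$, integrating (8) gives
$$\|P^x_t-\pi\|\le\mathbb P(\sigma>t),\qquad \sigma=\tau_{x\vee Y}+S. \tag{10}$$
Since $\sigma<\infty$ almost surely, $\pi$ is unique. Lemma 1(b) and (6) give $\int f\,d\pi<\infty$. Hence $f(u)\bar\pi(u)\le\int_{(u,\infty)}f\,d\pi\to0$.

### Step 3: the rate

For $M\ge1$ and $0<\delta\le\rho$, put $w(t)=R(M+\delta t)/R(M)$. Log-concavity gives
$$w(s+t)\le w(s)w(t),\qquad w(t)\le \frac{R(\rho t)}{R(0)},\qquad 1\le w(t)\le e^{\delta t\,\varphi'(H(M))}.$$
By the first two inequalities and (9), $w(\xi)$ is dominated by an integrable variable that does not depend on $M$ or $\delta$. By the third, $\mathbb Ew(\xi)\to1$ as $\delta\varphi'(H(M))\to0$. We can therefore arrange that
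$$(1-\eta)\,\mathbb Ew(\xi)<1 .$$
In general, take $M=1$ and $\delta$ small. If $\varphi'\to0$, take instead $\delta=\rho$ and $M$ large.

Submultiplicativity, independence and Lemma 3 now give
$$\mathbb Ew(\sigma)\le\frac{f(x)+\int f\,d\pi}{R(0)}\;w(T)\sum_{n\ge0}\eta\big((1-\eta)\mathbb Ew(\xi)\big)^n<\infty .$$
Since $R(\delta t)\le R(M)w(t)$ and $w$ is nondecreasing, (10) yields
$$R(\delta t)\,\|P^x_t-\pi\|\le R(M)\,\mathbb E\big[w(\sigma);\,\sigma>t\big]\longrightarrow0 .$$
This is (2). When $\varphi'\to0$, the value $\delta=\rho$ was arbitrary in $(0,1-\theta)$. When $R(2t)=O(R(t))$, we have $R(t)=O(R(\delta t))$, so (2) also holds with $\delta=1$. The proof of the theorem is complete. ∎

## 5. The corrections are necessary

Both examples satisfy the structural hypotheses of [BMS], by Lemma 2. Their integrability condition (C3) follows from $\theta<1$ and (3).

**Example 1: the geometric rate and the upper tail bound.** Take $r(u)=u$, $\bar\nu(v)=(1+v)^{-3}$ and $\varphi(u)=2u$. Then $R(t)=2e^{2t}$, and $f(u)=2e^2u^2$ for $u\ge1$. We have $\theta=0$, because
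$$\frac{Kf(u)}{f(u)}=u^{-2}\int_0^\infty\frac{u+v}{(1+v)^3}\,dv\longrightarrow0 .$$

With probability $e^{-t}$ there is no jump by time $t$, so $P^1_t$ has an atom of at least this mass at the point $e^{-t}$. By (4), $\pi$ has no atom there. Hence $R(t)\|P_t^1-\pi\|\ge2e^t$, and (2) fails for $\delta=1$.

Lemma 1(a) gives $\bar\pi(u)\ge cu^{-3}$ for $u\ge1$, so also $R(u)\bar\pi(u)\to\infty$.

**Example 2: the lower tail bound and the subgeometric rate.** Take $r=\mathbf 1_{(0,\infty)}$ and $\bar\nu(v)=\lambda e^{-v^\gamma}$, with $0<\gamma<1$. For $0<v\le u/2$, concavity gives $u^\gamma-(u-v)^\gamma\le\gamma v^\gamma$. Therefore
$$(\bar\nu*\bar\nu)(u)\le2\lambda\,\bar\nu(u)\int_0^\infty e^{-(1-\gamma)v^\gamma}dv .$$
Choose $\lambda$ so small that $\bar\nu*\bar\nu\le\bar\nu/2$ and $m:=\int_0^\infty\bar\nu<1$. The process is ergodic by (i) with $\varphi\equiv1$, and all hypotheses of [BMS, Theorem 2.2(ii)] hold.

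Equation (4) gives $\pi=(1-m)\delta_0+\bar\nu*\pi$. Iterating, $\pi$ has density $(1-m)\sum_{n\ge1}\bar\nu^{*n}$ on $(0,\infty)$. This lies between $(1-m)\bar\nu$ and $2\bar\nu$, so we recover the classical estimate
$$\bar\pi(u)\asymp u^{1-\gamma}e^{-u^\gamma}\qquad(u\to\infty). \tag{11}$$
The printed lower bound thus fails whenever $\epsilon<\gamma$, and $\gamma<1$ was arbitrary.

Now fix any $\delta>1-m$. Choose $s\in(1-m,\delta)$ and $\kappa\in((s/\delta)^\gamma,1)$. Put
$$R(t)=e^{\kappa(1+t)^\gamma},\qquad H(t)=1+\int_0^tR,\qquad \varphi=R\circ H^{-1}.$$
Then $\varphi'=(\log R)'\circ H^{-1}$ decreases to $0$, so $\varphi$ is admissible, and $\Phi^{-1}=H$. Here $f=R$ on $[1,\infty)$. The ratio $R(u+v)/R(u)$ is at most $e^{\kappa v^\gamma}$ and tends to $1$ as $u\to\infty$. Dominated convergence gives $\theta=m$.

Let $Y\sim\pi$ be independent of $A$. We have $X^Y_t\ge X^0_t$ and $X_t^Y\ge Y+A_t-t$. Comparing the masses at $0$ gives
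$$\|P^0_t-\pi\|\ge\mathbb P(X^0_t=0<X^Y_t)\ge\bar\pi(st)\;\mathbb P\big(X^0_t=0,\ A_t\ge(1-s)t\big).$$
The last probability is at least $1-m-o(1)$, because $\mathbb P(X_t^0=0)\ge\pi(\{0\})=1-m$ and $A_t/t\to m>1-s$. Since $\kappa\delta^\gamma>s^\gamma$, (11) gives
$$R(\delta t)\,\|P^0_t-\pi\|\to\infty .$$
So the threshold $1-\theta$ in (i) cannot be increased. In particular, $\delta=1$ can fail even when $\varphi'\to0$.

## 6. Uniform ergodicity

The same estimates cover the companion result [BMS, Theorem 2.3]. Suppose $\int_1^\infty dv/r(v)<\infty$, and $\theta<1$ for $\varphi\equiv1$. Then $V$ is bounded. Lemma 3, (9) and (10) give $\sup_x\|P^x_t-\pi\|\le C/t$, so the process is uniformly ergodic.

The first tail bound of that theorem follows from Lemma 1(b) with $F(u)=r(u)/(u^{1+\epsilon}\bar\nu(u))$.

For the second, let $r(u)\to\infty$, $\bar\nu(u)=O(e^{-cu})$ and $0<b<c$. Lemma 1(b) with $F(u)=e^{bu}$ gives $\int e^{bu}\pi(du)<\infty$. Then (5) with $k(u)=r(u)e^{bu}$ gives $\int r(u)e^{bu}\pi(du)<\infty$. Hence
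$$\Big(\inf_{v\ge u}r(v)\Big)\,e^{bu}\,\bar\pi(u)\longrightarrow0 .$$
In [BMS] the infimum is replaced by $r(u)$, which is the same for nondecreasing $r$. For general $r$ that replacement fails. Take $\bar\nu(u)=e^{-u}$ and a locally Lipschitz $r(u)\ge u^2$, with equality on $[n+\frac13,n+\frac23]$ and $r(n)=e^{n^2}$ for all integers $n\ge1$. Lemma 1(a) gives $\bar\pi(n)\ge c'e^{-n}/n^2$, so $r(n)\bar\pi(n)\to\infty$.
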